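\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,eucal}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\def\AA{\mathcal A}\def\BB{\mathcal B}\def\CC{\mathcal C}\def\DD{\mathcal D}
\def\EE{\mathcal E}\def\HH{\mathcal H}\def\MM{\mathcal M}\def\NN{\mathcal N}
\def\PP{\mathcal P}\def\QQ{\mathcal Q}\def\SS{\mathcal S}\def\TT{\mathcal T}
\def\WW{\mathcal W}\def\XX{\mathcal X}\def\YY{\mathcal Y}\def\ZZ{\mathcal Z}
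\newcommand{\I}[1]{\mathsf{#1}}
\newcommand{\Univ}{\mathsf{\Omega}}
\newcommand{\iFun}{\underline{\mathsf{Fun}}}
\newcommand{\IPSh}{\underline{\mathsf{PSh}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\ort}{\mathbin{\vec{\times}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Pt}{Pt}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\colim}{colim}

\title{Relatively compact morphisms of $\infty$-topoi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\colon\XX\to\YY$ be a morphism of $\infty$-topoi over a base $\BB$. We prove that $f_*$ preserves colimits indexed by filtered $\BB$-categories precisely when the projection from the oriented fibre product $\XX\ort_\YY\YY$ to $\YY$ is proper, and we establish a version of this statement with coefficients in any presentable $\infty$-category. For $\YY=\BB$ this is the theorem of Martini and Wolf that proper and compact morphisms coincide, without their assumption that the coefficients be compactly generated. Over the $\infty$-topos of spaces it gives base change for oriented fibre products without coherence or boundedness hypotheses. We also show that all proper morphisms satisfy base change with coefficients in $\EE$ if and only if filtered colimits in $\EE$ are left exact.
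\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Proper base change}
The cohomology of a compact Hausdorff space commutes with filtered colimits of sheaves, and it satisfies base change. In topos theory these two properties turn out to be the same. Following Lurie~\cite[\S~7.3.1]{htt}, a geometric morphism $p\colon\XX\to\BB$ of $\infty$-topoi is \emph{proper} if for all $\ZZ'\to\ZZ\to\BB$ the cartesian square
\[\begin{tikzcd}
\XX\times_\BB\ZZ'\ar[r,"h"]\ar[d,"p_{\ZZ'}"'] & \XX\times_\BB\ZZ\ar[d,"p_\ZZ"]\\
\ZZ'\ar[r,"g"'] & \ZZ
\end{tikzcd}\]
has an invertible base change map $g^*(p_\ZZ)_*\to(p_{\ZZ'})_*h^*$. It is \emph{compact} if $p_*$ preserves the colimits that are filtered from the internal point of view of $\BB$. Martini and Wolf~\cite{MW} proved that these conditions are equivalent; the corresponding statement for $1$-topoi goes back to Lindgren~\cite{Lindgren}. Both conditions make sense for sheaves with values in a presentable $\infty$-category $\EE$, and it is also shown in~\cite{MW} that they agree when $\EE$ is compactly generated.

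\subsection*{Oriented base change}
Many morphisms $f\colon\XX\to\YY$ have a direct image that preserves ordinary filtered colimits without being proper. A quasi-compact open immersion of spectral spaces is a typical example. Such morphisms are called \emph{perfect} in recent work of Lehner~\cite{Lehner} and Gei\ss~\cite{Geiss}. For them one cannot expect the stalk of $f_*F$ at a point $y$ to be the cohomology of the fibre. One expects instead the cohomology of the part of $\XX$ that lies over the generisations of $y$. This leads to the \emph{oriented fibre product} $\XX\ort_\YY\ZZ$ of $f$ and $g\colon\ZZ\to\YY$. It is the universal $\infty$-topos with projections $\pr_1$ to $\XX$ and $\pr_2$ to $\ZZ$ and a transformation $\pr_2^*g^*\to\pr_1^*f^*$. The latter induces an \emph{exchange map}
\[
g^*f_*\to(\pr_2)_*\pr_1^*.
\]
For $1$-topoi, Moerdijk and Vermeulen showed that this map is invertible and that $\pr_2$ is tidy whenever $f$ is \emph{relatively tidy}~\cite[Chapter~V]{MV}. For $\infty$-topoi, Barwick, Glasman and Haine~\cite{Exodromy} proved that it is invertible on truncated objects, provided that all three $\infty$-topoi are bounded coherent and that $f$ and $g$ are coherent.

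\subsection*{Main results}
We show that these results about $\infty$-topoi are instances of a single theorem, which needs no hypothesis on the $\infty$-topoi or on the coefficients. Write $\vec f$ for the second projection $\XX\ort_\YY\YY\to\YY$. The simplest new case reads as follows.

\begin{introthm}\label{thm:perfect}
Let $f\colon\XX\to\YY$ be a geometric morphism of $\infty$-topoi. Then $f_*$ preserves filtered colimits if and only if $\vec f$ is proper. In this case the exchange map is invertible for every $g\colon\ZZ\to\YY$.
\end{introthm}

In general we let $f$ be a morphism over an $\infty$-topos $\BB$, and we form oriented fibre products over $\BB$. We call $f$ \emph{$\EE$-compact over $\BB$} if its direct image on $\EE$-valued sheaves preserves colimits indexed by filtered $\BB$-categories, and continues to do so after passing to slices of $\BB$ and $\YY$ (Definition~\ref{def:relcompact}). The condition on slices is automatic if $\YY=\BB$, and also if $\EE$ is the $\infty$-category $\SS$ of spaces. Our main result is:

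\begin{introthm}\label{thm:main}
Let $\EE$ be any presentable $\infty$-category. A morphism $f\colon\XX\to\YY$ of $\infty$-topoi over $\BB$ is $\EE$-compact over $\BB$ if and only if $\vec f$ is $\EE$-proper. In this case the exchange map is invertible on $\EE$-valued sheaves for every $g\colon\ZZ\to\YY$.
\end{introthm}

If $\YY=\BB$, then $\vec f=f$. Theorem~\ref{thm:main} then says that $\EE$-properness and $\EE$-compactness agree for \emph{every} presentable $\EE$, which extends~\cite[Theorems~3.1.8 and~3.6.5]{MW}. The case $\BB=\EE=\SS$ is Theorem~\ref{thm:perfect}. Taking $\BB=\SS$ and truncated coefficients gives the theorem of Barwick, Glasman and Haine, now with $\ZZ$ and $g$ arbitrary (Corollary~\ref{cor:coherent}).

The argument of~\cite{MW} uses compact generation to describe $\EE$-valued sheaves as left exact functors, on which inverse images act by postcomposition. This description is not available for general $\EE$. We replace it by the following statement, in which the functor need not come from a geometric morphism at all.

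\begin{introthm}\label{thm:adjoints}
A right adjoint between presentable $\BB$-categories preserves filtered colimits if and only if it commutes with base change along every morphism of $\infty$-topoi over $\BB$.
\end{introthm}

It remains to ask for which $\EE$ a proper morphism is automatically $\EE$-proper. By results of Haine~\cite{Haine}, this holds if $\EE$ is compactly generated or stable. We give the complete answer.

\begin{introthm}\label{thm:coefficients}
Let $\EE$ be a presentable $\infty$-category. Every proper morphism of $\infty$-topoi is $\EE$-proper if and only if filtered colimits in $\EE$ are left exact.
\end{introthm}

\subsection*{Outline of contents}
Chapter~\ref{sec:recollection} states what we use from the internal higher category theory of Martini and Wolf. Our proofs rely on these foundations, but not on the main theorem of~\cite{MW}.

In Chapter~\ref{sec:adjoints} we prove Theorem~\ref{thm:adjoints}. Base change along a morphism between presheaf topoi follows from Diaconescu's theorem. The key observation is that every $\infty$-topos over $\BB$ is the intersection of two presheaf topoi inside a third one. The reflection onto an intersection is obtained by applying the two given reflections alternately and passing to a filtered colimit, so base change passes to the intersection. This device takes the place of the toposic cone and of the sheafification formula in~\cite{MW}. It can be viewed as a reorganisation of the plus construction, for which see~\cite{ALS}; transfinite iterations of reflections are classical~\cite{Kelly}. In \S~\ref{sec:coefficients} we apply the same device to the coefficients and obtain Theorem~\ref{thm:coefficients}.

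Chapter~\ref{sec:relative} contains the proof of Theorem~\ref{thm:main}. We embed $\YY$ into a presheaf topos $\HH$ and identify $\YY\ort_\HH\HH$ with a presheaf topos over $\YY$. This lets us apply Theorem~\ref{thm:adjoints} with $\HH$ as the base. In particular, Theorem~\ref{thm:perfect} already requires Theorem~\ref{thm:adjoints} over a non-trivial base. We end with an example showing that invertibility of all exchange maps does not by itself imply compactness.

\section{Recollection of adjointability and of $\BB$-topoi}\label{sec:recollection}
This chapter fixes notation and collects the background for our arguments. A geometric morphism $f\colon\XX\to\YY$ has inverse image $f^*$ and direct image $f_*$. It is an \emph{embedding} if $f_*$ is fully faithful. For presentable $\EE$ we keep the notation $f^*\dashv f_*$ for the induced adjunction between $\YY\otimes\EE$ and $\XX\otimes\EE$.

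\subsection{Adjointable squares}
Consider a commutative diagram of right adjoints
\[\begin{tikzcd}
\MM''\ar[r,"h'_*"]\ar[d,"R''"'] & \MM'\ar[r,"h_*"]\ar[d,"R'"'] & \MM\ar[d,"R"]\\
\NN''\ar[r,"g'_*"'] & \NN'\ar[r,"g_*"'] & \NN.
\end{tikzcd}\]
The right square is \emph{adjointable} if its mate $g^*R\to R'h^*$ is invertible. Adjointable squares are closed under horizontal and vertical pasting. A square of $\infty$-topoi is \emph{$\EE$-adjointable} if its square of direct images on $\EE$-valued sheaves is adjointable; we omit $\EE$ if $\EE=\SS$.

\begin{lemma}\label{lem:mates}
In the above diagram, let $L$ and $L'$ be the left adjoints of $R$ and $R'$.
\begin{enumerate}
\item If the rectangle and the left square are adjointable and $g'^*$ is conservative, then the right square is adjointable.
\item If the rectangle and the right square are adjointable and $h_*$ is fully faithful, then the left square is adjointable.
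\item If $g_*$ and $h_*$ are fully faithful, the right square is adjointable if and only if $g^*R$ inverts the unit $\id\to h_*h^*$.
\item Suppose that $R$ and $R'$ are fully faithful, or that $L$ and $L'$ are. If there is any equivalence $g^*R\simeq R'h^*$, then the right square is adjointable.
\end{enumerate}
\end{lemma}
\begin{proof}
The mate of the rectangle is the composite $g'^*g^*R\to g'^*R'h^*\to R''h'^*h^*$. This gives~(1), and also~(2) because there $h^*$ is essentially surjective. The mate of the right square is given by either of the composites
\[
g^*R\to g^*Rh_*h^*\simeq g^*g_*R'h^*\to R'h^*,\qquad g^*R\to R'L'g^*R\simeq R'h^*LR\to R'h^*.
\]
The first gives~(3). For~(4) we use the second. If $R$ and $R'$ are fully faithful, the counit is invertible, and so is the unit at $g^*R\simeq R'h^*$. If $L$ and $L'$ are fully faithful, the unit is invertible, and $R'h^*\simeq g^*R$ inverts the counit.
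\end{proof}

For $f\colon\XX\to\YY$ and $V\in\YY$ we write $f_V\colon\XX_{/f^*V}\to\YY_{/V}$ for the induced morphism.

\begin{lemma}\label{lem:slicing}
Consider an adjointable square of $\infty$-topoi with left vertical map $f'$ and right vertical map $f\colon\XX\to\YY$, and let $V\in\YY$. The square of slices over $V$ and its inverse images is adjointable. If $f_*$ and $f'_*$ preserve colimits, it is $\EE$-adjointable for every presentable $\EE$.
\end{lemma}
\begin{proof}
We have $(f_V)_*F\simeq f_*F\times_{f_*f^*V}V$. As inverse images are left exact, the mate of the sliced square at $F$ is the map of pullbacks induced by the original mate at $F$ and at $f^*V$. So it is invertible. If $f_*$ and $f'_*$ preserve colimits, the same formula and the universality of colimits show that their slices do too. Then all four functors in the mate preserve colimits, and the vertical adjunctions live in the $(\infty,2)$-category $\mathrm{Pr}^{\mathrm L}$. The $2$-functor $-\otimes\EE$ therefore preserves the mate and its invertibility, as in~\cite[\S~1.3]{Haine}.
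\end{proof}

\subsection{$\BB$-categories and $\BB$-topoi}
We use the notation of~\cite[\S~2]{MW}. A \emph{$\BB$-category} is a limit-preserving functor $\I C$ from $\BB^\op$ to $\infty$-categories, and $\I C^\simeq\in\BB$ denotes its core if $\I C$ is small. Functor $\BB$-categories are written $\iFun(-,-)$, with global sections $\Fun_\BB(-,-)$. The universe $\Univ=\Univ_\BB$ is given by $A\mapsto\BB_{/A}$, and functors $\I C\to\Univ$ correspond to left fibrations over $\I C$. A $\BB_{/A}$-category is the same as a $\BB$-category with a functor to $A$. Indexing categories are always small. We put
\[
\BB^{\I I}=\Fun_\BB(\I I,\Univ),\qquad \IPSh(\I C)=\iFun(\I C^\op,\Univ),\qquad \PSh_\BB(\I C)=\BB^{\I C^\op}.
\]
Thus $\BB^A=\BB_{/A}$ for $A\in\BB$. For $z\colon\ZZ\to\BB$ we abbreviate $\ZZ^{z^*\I I}$ to $\ZZ^{\I I}$.

The $\BB$-category $\IPSh(\I C)$ is the free cocompletion of $\I C$, and every presheaf is the colimit of the representables over it. Restriction along a functor $\varphi\colon\I I\to\I J$ has adjoints $\varphi_!\dashv\varphi^*\dashv\varphi_*$, which are fully faithful if $\varphi$ is, and $\varphi_!$ commutes with the Yoneda embeddings~\cite[\S\S~6--7]{Colimits}. In particular $\varphi$ induces a geometric morphism $\BB^{\I I}\to\BB^{\I J}$ over $\BB$. Restriction along $\I J^\simeq\to\I J$ is conservative. Presheaf $\BB$-categories are locally small, so the essential image of a functor from a small $\BB$-category to $\IPSh(\I C)$ is small~\cite[\S~4.7]{Yoneda}.

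A $\BB$-category is \emph{left exact} if its values have finite limits and its transition functors preserve them. It is \emph{filtered} if $\colim\colon\iFun(\I I,\Univ)\to\Univ$ is left exact. A filtered $\I I$ thus defines a geometric morphism
\[
c_{\I I}\colon\BB\to\BB^{\I I},\qquad c_{\I I}^*=\colim,\quad (c_{\I I})_*=\diag.
\]
Constant $\BB$-categories with filtered value are filtered, and so are opposites of left exact $\BB$-categories~\cite[Proposition~2.2.3.7]{PresTop}. A functor of $\BB$-categories \emph{preserves filtered colimits} if, for each $A\in\BB$, its restriction to $\BB_{/A}$ preserves colimits indexed by filtered $\BB_{/A}$-categories.

For $z\colon\ZZ\to\BB$ we write $\I Z$ for the $\BB$-category $A\mapsto\ZZ_{/z^*A}$, and similarly for other letters. An \emph{algebraic morphism} is a left exact and cocontinuous functor.

\begin{theorem}[{\cite[\S~3.2]{PresTop}}]\label{thm:Btopoi}
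Let $\ZZ$ and $\YY$ be $\infty$-topoi over $\BB$.
\begin{enumerate}
\item Morphisms $\ZZ\to\YY$ over $\BB$ correspond to algebraic morphisms $\I Y\to\I Z$.
\item There is a small $\BB$-category $\I C$ and an embedding $\ZZ\to\PSh_\BB(\I C)$ over $\BB$.
\item There is an equivalence $\ZZ\times_\BB\BB^{\I I}\simeq\ZZ^{\I I}$, natural in $\I I$.
\item \textup{(Diaconescu's theorem)} If $\I D$ is small and left exact, restriction along the Yoneda embedding identifies the $\infty$-category of algebraic morphisms $\IPSh(\I D)\to\I Z$ with that of left exact functors $\I D\to\I Z$.
\end{enumerate}
\end{theorem}

\subsection{Sheaves with values in a presentable $\BB$-category}\label{sec:tensor}
Presentable $\BB$-categories admit a tensor product with unit $\Univ$. For presentable $\I M$ and $\ZZ$ over $\BB$, let $\Sh(\ZZ;\I M)$ be the presentable $\infty$-category of global sections of $\I Z\otimes\I M$. By~\cite[Proposition~2.6.2.11]{PresTop} it is an $\infty$-category of continuous functors:
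\begin{equation}\label{eq:sheaves}
\Sh(\ZZ;\I M)\simeq\Fun_\BB^\cont(\I M^\op,\I Z).
\end{equation}
A morphism $g\colon\ZZ'\to\ZZ$ over $\BB$ induces an adjunction $g^*\dashv g_*$ between $\Sh(\ZZ;\I M)$ and $\Sh(\ZZ';\I M)$. A functor $R\colon\I M\to\I N$ of presentable $\BB$-categories with left adjoint $L$ induces the functor $R_\ZZ\colon\Sh(\ZZ;\I M)\to\Sh(\ZZ;\I N)$ right adjoint to $\I Z\otimes L$. Under~\eqref{eq:sheaves}, $g_*$ is postcomposition with $g_*\colon\I Z'\to\I Z$, and $R_\ZZ$ is precomposition with $L^\op$.

For a presentable $\infty$-category $\EE$ one can form $\I M\otimes\EE$, whose value at $A$ is $\I M(A)\otimes\EE$~\cite[Remark~3.6.3]{MW}. Moreover $\I Z\otimes\I X$ is the $\BB$-category associated with $\ZZ\times_\BB\XX$~\cite[\S~3.2.7]{PresTop}. Hence
\begin{equation}\label{eq:product}
\Sh(\ZZ;\I X\otimes\EE)\simeq(\XX\times_\BB\ZZ)\otimes\EE,
\end{equation}
naturally in the $\infty$-topoi $\XX$ and $\ZZ$ over $\BB$.

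\subsection{Points}\label{sec:points}
For $\YY$ and $\AA$ over $\BB$, let $\Pt_\BB(\YY;\AA)$ be the $\infty$-category of algebraic morphisms $\I Y\to\I A$. Its objects are the morphisms $y\colon\AA\to\YY$ over $\BB$, and a map $y\to y'$ is a transformation $y^*\to y'^*$. Limits and colimits in functor $\BB$-categories are computed pointwise, so $\Pt_\BB(\YY;\AA)$ is the complete Segal space $[n]\mapsto\map_{/\BB}(\AA^{\Delta^n},\YY)$. It follows that $\Pt_\BB(-;\AA)$ preserves limits, and that $\Pt_\BB(\YY;\AA)\simeq\Pt_{\BB'}(\YY\times_\BB\BB';\AA)$ for every factorisation $\AA\to\BB'\to\BB$. An embedding induces a fully faithful functor on points, since its inverse image has a fully faithful right adjoint.

\begin{lemma}\label{lem:points}
Let $\I D$ be a small left exact $\BB$-category and let $a\colon\AA\to\BB$ be a geometric morphism.
\begin{enumerate}
\item $\Pt_\BB(\PSh_\BB(\I D);\AA)$ is equivalent to the $\infty$-category of left fibrations $\nu\colon\I U\to a^*\I D$ for which the $\AA$-category $\I U$ is left exact. The point that corresponds to $\nu$ is
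\[
\AA\xrightarrow{c_{\I U^\op}}\AA^{\I U^\op}\xrightarrow{\ \nu\ }\AA^{\I D^\op}\to\BB^{\I D^\op}.
\]
\item If $\pi\colon\I K\to\I D$ is a left fibration with $\I K$ small and left exact, then $\PSh_\BB(\I K)\to\PSh_\BB(\I D)$ acts on points by composing left fibrations with $a^*\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functor $a^*$ preserves adjunctions and powers by finite $\infty$-categories, so it preserves left exactness. By Theorem~\ref{thm:Btopoi}(3) we may therefore assume $\AA=\BB$.

Let $\nu$ be classified by $F\colon\I D\to\Univ$. If $F$ is left exact, so is $\I U\simeq\I D\times_\Univ\Univ_{1/}$. Conversely, if $\I U$ is left exact, each $\I U(A)$ is cofiltered. The functor $\I D(A)\to\BB_{/A}\to\SS$ classifying $\nu(A)$, whose second step takes global sections, is then a filtered colimit of corepresentables and so is left exact. As $A$ is arbitrary, $F$ is left exact. Diaconescu's theorem now gives the equivalence in~(1). The cocontinuous functor $\colim_{\I U^\op}\nu^*\colon\IPSh(\I D)\to\Univ$ restricts on $\I D$ to $\colim_{u\in\I U^\op}\map_{\I D}(\nu u,-)\simeq F$, which proves the formula.

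For~(2), note that precomposing cocontinuous functors with $\pi^*\colon\IPSh(\I D)\to\IPSh(\I K)$ is left adjoint to precomposing them with $\pi_!$. The latter operation corresponds to restriction $\BB^{\I D}\to\BB^{\I K}$, that is, to pullback of left fibrations along $\pi$. Its left adjoint is composition with $\pi$.
\end{proof}

\section{Base change for right adjoints}\label{sec:adjoints}
In this chapter we prove Theorems~\ref{thm:adjoints} and~\ref{thm:coefficients}. We formulate the first precisely in \S~\ref{sec:exact} and treat presheaf topoi there. In \S~\ref{sec:intersections} we write an arbitrary $\infty$-topos over $\BB$ as an intersection of these, and in \S~\ref{sec:proofAdjoints} we conclude. The application to coefficients follows in \S~\ref{sec:coefficients}.

\subsection{Exact morphisms}\label{sec:exact}
Fix a right adjoint $R\colon\I M\to\I N$ between presentable $\BB$-categories.

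\begin{definition}
A morphism $g\colon\ZZ'\to\ZZ$ over $\BB$ is \emph{$R$-exact} if the following square is adjointable:
\[\begin{tikzcd}
\Sh(\ZZ';\I M)\ar[r,"g_*"]\ar[d,"R_{\ZZ'}"'] & \Sh(\ZZ;\I M)\ar[d,"R_\ZZ"]\\
\Sh(\ZZ';\I N)\ar[r,"g_*"'] & \Sh(\ZZ;\I N).
\end{tikzcd}\]
\end{definition}

\begin{theorem}\label{thm:exact}
The functor $R$ preserves filtered colimits if and only if every morphism of $\infty$-topoi over $\BB$ is $R$-exact.
\end{theorem}

As in~\cite[\S~3.6]{MW}, a morphism $p\colon\XX\to\BB$ is \emph{$\EE$-proper} if the squares in the definition of properness are $\EE$-adjointable, and it is \emph{$\EE$-compact} if $p_*\colon\I X\otimes\EE\to\Univ\otimes\EE$ preserves filtered colimits. Applying Theorem~\ref{thm:exact} to this functor and using~\eqref{eq:product}, we find:

\begin{corollary}\label{cor:Eproper}
For every presentable $\infty$-category $\EE$, the $\EE$-proper morphisms are exactly the $\EE$-compact ones.\qed
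\end{corollary}

\begin{remark}
One may equally replace $\EE$ by an arbitrary presentable $\BB$-category. The compactly generated case of this variant is stated in~\cite[Remark~3.6.6]{MW}.
\end{remark}

\begin{example}
Let $\BB=\SS$, let $K$ be a small $\infty$-category and take $R=\lim\colon\Fun(K,\EE)\to\EE$. The theorem says that all inverse image functors on $\EE$-valued sheaves preserve $K$-indexed limits if and only if these limits commute with filtered colimits in $\EE$.
\end{example}

The last part of the next lemma contains the ``if'' direction of Theorem~\ref{thm:exact}.

\begin{lemma}\label{lem:functorTopoi}\leavevmode
\begin{enumerate}
\item For every functor $\varphi\colon\I I\to\I J$, the morphism $\BB^{\I I}\to\BB^{\I J}$ is $R$-exact.
\item The inverse image along $\BB_{/\I J^\simeq}\to\BB^{\I J}$ is conservative on sheaves with values in any presentable $\BB$-category.
\item $R$ preserves filtered colimits if and only if $c_{\I I}\colon\BB_{/A}\to(\BB_{/A})^{\I I}$ is $R$-exact for every $A\in\BB$ and every filtered $\BB_{/A}$-category $\I I$.
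\end{enumerate}
\end{lemma}
\begin{proof}
The restriction functor $\varphi^*\colon\iFun(\I J,\Univ)\to\iFun(\I I,\Univ)$ is continuous. So under~\eqref{eq:sheaves} the whole adjunction on sheaves is given by postcomposition with $\varphi^*\dashv\varphi_*$. This is compatible with precomposition with $L^\op$, which proves~(1). Since postcomposition with a conservative functor is conservative, we also obtain~(2).

Exchanging variables in~\eqref{eq:sheaves} gives $\Sh(\BB^{\I I};\I M)\simeq\Fun_\BB(\I I,\I M)$, and this identifies $R_{\BB^{\I I}}$ with postcomposition with $R$. In~(3), regard $\I I$ as a $\BB$-category over $A$, so that $(\BB_{/A})^{\I I}=\BB^{\I I}$. Then $(c_{\I I})_*$ becomes the diagonal $\I M(A)\to\Fun_\BB(\I I,\I M)$, and its left adjoint is the $\I I$-indexed colimit formed over $\BB_{/A}$. The mate is thus the comparison map $\colim_{\I I}R\to R\colim_{\I I}$.
\end{proof}

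\begin{lemma}\label{lem:presheafExact}
Suppose that $R$ preserves filtered colimits, and let $\I J$ be a small $\BB$-category. Then $R_{\BB^{\I J}}$ preserves ordinary filtered colimits. Moreover, every morphism $g\colon\BB^{\I J}\to\PSh_\BB(\I D)$ over $\BB$ with $\I D$ left exact is $R$-exact.
\end{lemma}
\begin{proof}
Put $A=\I J^\simeq$ and let $e\colon\BB_{/A}\to\BB^{\I J}$ be the canonical morphism. By Lemma~\ref{lem:functorTopoi}, $e^*$ is a conservative left adjoint with $e^*R_{\BB^{\I J}}\simeq R(A)e^*$. The functor $R(A)$ preserves ordinary filtered colimits, so the first claim follows.

For the second, Lemma~\ref{lem:mates}(1) reduces us to showing that $ge$ is $R$-exact. By Lemma~\ref{lem:points}(1), $ge$ is the composite of $c_{\I U^\op}$, for a left exact $\BB_{/A}$-category $\I U$, with the morphism induced by a functor of $\BB$-categories $\I U^\op\to A\times\I D^\op\to\I D^\op$. Both are $R$-exact by Lemma~\ref{lem:functorTopoi}.
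\end{proof}

\subsection{Intersections of presheaf topoi}\label{sec:intersections}
By a \emph{localisation} of a presentable $\infty$-category we mean an accessible reflective full subcategory. The intersection of two localisations is again one~\cite[\S~5.5.4]{htt}.

\begin{lemma}\label{lem:alternating}
Let $\MM_1,\MM_2\subset\MM$ and $\NN_1,\NN_2\subset\NN$ be localisations.
\begin{enumerate}
\item Let $G\colon\MM\to\NN$ be a right adjoint that preserves filtered colimits and carries $\MM_i$ into $\NN_i$. If the squares formed by $G$ and the inclusions of $\MM_i$ and $\NN_i$ are adjointable for $i=1,2$, then so is the square formed by $G$ and the inclusions of $\MM_1\cap\MM_2$ and $\NN_1\cap\NN_2$.
\item If $\MM$ is an $\infty$-topos and the $\MM_i$ are subtopoi, then $\MM_1\cap\MM_2$ is a subtopos, and it is the fibre product $\MM_1\times_\MM\MM_2$ of $\infty$-topoi.
\end{enumerate}
\end{lemma}
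\begin{proof}
Let $\lambda_i\colon\MM\to\MM$ be the reflection onto $\MM_i$. Choose a regular cardinal $\kappa$ such that both $\MM_i$ are closed under $\kappa$-filtered colimits. Define a sequence $(T_\alpha)_{\alpha\le\kappa}$ of endofunctors by $T_0=\id$, by taking colimits at limit ordinals, and by letting $T_\alpha\to T_{\alpha+1}$ be the unit $T_\alpha\to\lambda_1T_\alpha$ for even $\alpha$ and the unit $T_\alpha\to\lambda_2T_\alpha$ for odd $\alpha$. For each $i$, a cofinal set of the $T_\alpha$ with $\alpha<\kappa$ takes values in $\MM_i$. Hence $T_\kappa$ takes values in $\MM_1\cap\MM_2$. The reflection onto $\MM_1\cap\MM_2$ inverts every step, so $\id\to T_\kappa$ is the unit of this reflection.

In~(1), the map $G\to GT_\kappa$ is the transfinite composite of the maps $GT_\alpha\to GT_{\alpha+1}$. By Lemma~\ref{lem:mates}(3), each of these is inverted by the reflection onto $\NN_1$ or onto $\NN_2$, and hence by the reflection onto $\NN_1\cap\NN_2$. So is their composite, and we conclude by Lemma~\ref{lem:mates}(3) again.

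In~(2), all $T_\alpha$ are left exact by induction, so the intersection is a subtopos. It is the fibre product because a geometric morphism factors through a subtopos, necessarily uniquely, if and only if its direct image takes values there.
\end{proof}

\begin{proposition}\label{prop:intersection}
For every $\infty$-topos $\ZZ$ over $\BB$ there is a commutative square of embeddings over $\BB$
\[\begin{tikzcd}
\ZZ\ar[r]\ar[d] & \PSh_\BB(\I D_0)\ar[d,"u"]\\
\PSh_\BB(\I C)\ar[r,"k"'] & \PSh_\BB(\I D)
\end{tikzcd}\]
in which $\I D$ is left exact, such that $\I Z=\IPSh(\I C)\cap\IPSh(\I D_0)$ as full subcategories of $\IPSh(\I D)$.
\end{proposition}
\begin{proof}
Choose an embedding of $\ZZ$ into $\PP=\PSh_\BB(\I C)$ and let $\lambda\colon\I P\to\I P$ be the left exact reflection onto $\I Z$. Choose a small set $\Sigma$ of maps in $\PP$ whose local objects are precisely the objects of $\ZZ$.

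We first construct a small full subcategory $\I D\subset\I P$ that contains $\I C$ and the maps in $\Sigma$ and is closed under finite limits and under $\lambda$. Let $\I D^{(0)}$ be spanned by $\I C$ and the domains and codomains of the maps in $\Sigma$. Let $\I D^{(n+1)}$ be the essential image of the functor
\[
\I D^{(n)}\sqcup\I D^{(n)}\sqcup 1\sqcup\iFun(\Lambda^2_2,\I D^{(n)})\to\I P
\]
whose components are the inclusion, $\lambda$, the final object and the pullback functor. Finally let $\I D$ be the essential image of $\bigsqcup_n\I D^{(n)}\to\I P$. All of these are small. Finitely many objects of $\I D(A)$ lie in a common $\I D^{(n)}$ locally on $A$, so $\I D$ has the required closure properties.

By Diaconescu's theorem, the inclusion $\I D\subset\I P$ extends to an algebraic morphism $k^*\colon\IPSh(\I D)\to\I P$. Its right adjoint is $k_*F=\map_{\I P}(-,F)|_{\I D}$. By Yoneda's lemma, $k^*$ agrees on representables with restriction along $\I C\subset\I D$. Both functors are cocontinuous, so they agree. Thus $k_*$ is right Kan extension along a fully faithful functor, and $k$ is an embedding.

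Put $\I D_0=\I D\cap\I Z$. This is a small left exact $\BB$-category, and $\lambda$ restricts to a left exact functor $a\colon\I D\to\I D_0$ with a fully faithful right adjoint. By Diaconescu's theorem $u^*=a_!$ is an algebraic morphism. Its right adjoint $u_*=a^*$ is fully faithful, because restriction turns the adjunction between $a$ and the inclusion into an adjunction that exhibits $a^*$ as such.

We claim that $F\in\PP$ lies in $\ZZ$ if and only if $k_*F$ lies in the image of $u_*$. If $F\in\ZZ$, then $k_*F\simeq\map_{\I P}(\lambda(-),F)|_{\I D}$ factors through $a$. Conversely, if $k_*F$ factors through $a$, it inverts the maps in $\Sigma$. Taking global sections shows that $F$ is $\Sigma$-local.

Thus $\ZZ=\PSh_\BB(\I C)\cap\PSh_\BB(\I D_0)$, and we obtain the square. It is cartesian by Lemma~\ref{lem:alternating}(2). Its base change to $\BB_{/A}$ is again a cartesian square of embeddings, so the same lemma gives $\I Z(A)=\IPSh(\I C)(A)\cap\IPSh(\I D_0)(A)$ for every $A\in\BB$.
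\end{proof}

\subsection{The proof of Theorem~\ref{thm:exact}}\label{sec:proofAdjoints}
The remaining ingredient is the familiar fact that presheaves on a left exact category form an injective topos; compare~\cite{AL} for the case $\BB=\SS$.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
One implication is Lemma~\ref{lem:functorTopoi}(3). Suppose that $R$ preserves filtered colimits. Given $\ZZ$, let $j\colon\ZZ\to\QQ=\PSh_\BB(\I D)$ be the embedding from Proposition~\ref{prop:intersection}. By~\eqref{eq:sheaves}, direct image along an embedding into $\QQ$ identifies its $\I M$-valued sheaves with the continuous functors $\I M^\op\to\I Q$ that take values in the corresponding full subcategory. Therefore
\[
\Sh(\ZZ;\I M)=\Sh(\PSh_\BB(\I C);\I M)\cap\Sh(\PSh_\BB(\I D_0);\I M)
\]
as localisations of $\Sh(\QQ;\I M)$, and likewise for $\I N$. By Lemma~\ref{lem:presheafExact}, the morphisms $k$ and $u$ are $R$-exact and $R_\QQ$ preserves filtered colimits. Lemma~\ref{lem:alternating}(1) shows that $j$ is $R$-exact.

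Now let $g\colon\ZZ'\to\ZZ$ be arbitrary. By what we have just proved, there is an $R$-exact embedding $j'\colon\ZZ'\to\QQ'$ into a presheaf topos over $\BB$. The morphism $jg$ corresponds to a left exact functor $F\colon\I D\to\I Z'$. The functor $j'_*F\colon\I D\to\I Q'$ is also left exact and so defines a morphism $\bar g\colon\QQ'\to\QQ$. As $j'^*j'_*F\simeq F$, we have $\bar gj'\simeq jg$. Since $\bar g$ is $R$-exact by Lemma~\ref{lem:presheafExact}, so is $jg$. Lemma~\ref{lem:mates}(2) now shows that $g$ is $R$-exact.
\end{proof}

\subsection{Application: change of coefficients}\label{sec:coefficients}
We deduce Theorem~\ref{thm:coefficients} from a statement about a single square. For stable $\EE$ the latter is due to Haine~\cite{Haine}.

\begin{proposition}\label{prop:transfer}
Let $\EE$ be a presentable $\infty$-category in which filtered colimits are left exact. If a square of $\infty$-topoi
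\[\begin{tikzcd}
\XX'\ar[r]\ar[d,"f'"'] & \XX\ar[d,"f"]\\
\YY'\ar[r] & \YY
\end{tikzcd}\]
is adjointable and $f_*$ and $f'_*$ preserve filtered colimits, then it is $\EE$-adjointable.
\end{proposition}
\begin{proof}
Choose $\kappa$ such that $\EE$ is $\kappa$-compactly generated and the subcategory $\CC$ of $\kappa$-compact objects is closed under finite limits~\cite[Proposition~5.4.7.4]{htt}. The restricted Yoneda embedding exhibits $\EE$ as a localisation of $\PP=\Ind(\CC)$, with reflection $\lambda$ given by taking colimits. Every cospan in $\PP$ is a filtered colimit of cospans in $\CC$~\cite[Proposition~5.3.5.15]{htt}, and filtered colimits are left exact in $\PP$ and in $\EE$. Hence $\lambda$ is left exact.

Choose a small set $\Sigma$ of maps in $\PP$ whose local objects form $\EE$. Choose a small full subcategory $\DD\subset\PP$ that contains $\CC$ and $\Sigma$ and is closed under finite limits, finite colimits and $\lambda$. Put $\DD_0=\DD\cap\EE$. The functor $a\colon\DD\to\DD_0$ induced by $\lambda$ is a reflection that preserves finite limits and finite colimits.

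For an $\infty$-topos $\TT$, put $\QQ(\TT)=\Fun^\lex(\DD^\op,\TT)$. This $\infty$-category is presentable, its filtered colimits are computed pointwise, and both direct and inverse images act on it by postcomposition. In particular, $\QQ$ carries our square to an adjointable one. We consider two localisations of $\QQ(\TT)$.

The first consists of the restrictions of limit-preserving functors $\PP^\op\to\TT$. Such functors are the right Kan extensions of left exact functors $\CC^\op\to\TT$. So this subcategory is equivalent to $\Fun^\lex(\CC^\op,\TT)$, and the reflection onto it is restriction to $\CC$. This reflection commutes with all direct images.

The second is the image of the fully faithful functor $a^*\colon\Fun^\lex(\DD_0^\op,\TT)\to\QQ(\TT)$. Left Kan extension along $a^\op$ is given by
\[
(a_!G)(e)\simeq\colim_{(d,\ e\to ad)}G(d),
\]
and this colimit is filtered because $a$ is left exact. We claim that $a_!$ preserves left exact functors. For $\TT=\SS$ these are the filtered colimits of representables, so the claim holds. It follows pointwise for presheaf $\infty$-topoi. In general, write $\TT$ as a left exact localisation $\ell\dashv\iota$ of a presheaf $\infty$-topos and use $a_!G\simeq\ell\, a_!(\iota G)$. Thus $a_!$ is the reflection onto the second subcategory. By the formula, it commutes with every direct image that preserves filtered colimits.

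A limit-preserving functor $\PP^\op\to\TT$ factors through $\lambda$ if and only if it inverts $\Sigma$, and so if and only if its restriction to $\DD^\op$ lies in the second subcategory. The intersection of the two localisations is therefore $\Fun^{\lim}(\EE^\op,\TT)\simeq\TT\otimes\EE$, compatibly with direct images. By Lemma~\ref{lem:alternating}(1), the right square in
\[\begin{tikzcd}
\XX'\otimes\EE\ar[r]\ar[d,"f'_*"'] & \XX\otimes\EE\ar[r,hook]\ar[d,"f_*"'] & \QQ(\XX)\ar[d,"f_*"]\\
\YY'\otimes\EE\ar[r] & \YY\otimes\EE\ar[r,hook] & \QQ(\YY)
\end{tikzcd}\]
is adjointable, and so is its analogue for $f'$. The rectangle is also the pasting of that analogue with the image of our square under $\QQ$. Hence it is adjointable, and Lemma~\ref{lem:mates}(2) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coefficients}]
Every base change of a proper morphism is proper, so its direct image preserves filtered colimits by Corollary~\ref{cor:Eproper}. Thus the condition on $\EE$ is sufficient by Proposition~\ref{prop:transfer}.

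Conversely, consider $p\colon\Fun(\Lambda^2_2,\SS)\to\SS$. Its direct image forms pullbacks, so $p$ is compact and hence proper. If $p$ is $\EE$-proper, it is $\EE$-compact, which means that pullbacks commute with filtered colimits in $\EE$. A filtered colimit of final objects is always final, so filtered colimits in $\EE$ are left exact.
\end{proof}

\begin{example}
A proper and separated map of topological spaces induces a proper morphism of $\infty$-topoi~\cite[Theorem~3.5.1]{MW}. By Theorem~\ref{thm:coefficients}, this morphism is $\EE$-proper whenever $\EE$ is a Grothendieck abelian category, a Grothendieck prestable $\infty$-category or an $n$-topos.
\end{example}

\section{Relatively compact morphisms}\label{sec:relative}
Throughout this chapter we fix a presentable $\infty$-category $\EE$ and geometric morphisms $\XX\xrightarrow{f}\YY\xrightarrow{q}\BB$. We define relative compactness in \S~\ref{sec:relcompact} and construct oriented fibre products in \S~\ref{sec:oriented}. The main technical step is carried out in \S~\ref{sec:spreading}. We prove Theorem~\ref{thm:main} in \S~\ref{sec:proofMain} and discuss examples in \S~\ref{sec:examples}.

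\subsection{Compactness over a base}\label{sec:relcompact}
Call a morphism $\TT'\to\TT$ over $\YY$ \emph{$f$-exact} if the cartesian square
\[\begin{tikzcd}
\XX\times_\YY\TT'\ar[r]\ar[d] & \XX\times_\YY\TT\ar[d]\\
\TT'\ar[r] & \TT
\end{tikzcd}\]
is $\EE$-adjointable. By~\eqref{eq:product}, this is an instance of exactness in the sense of \S~\ref{sec:exact}, with base $\YY$. It depends only on the displayed square. So Lemma~\ref{lem:functorTopoi} applies to it over $\YY$, and equally over any $\infty$-topos over $\YY$.

\begin{definition}\label{def:relcompact}
The morphism $f$ is \emph{$\EE$-finitary over $\BB$} if the functor of $\BB$-categories $f_*\colon\I X\otimes\EE\to\I Y\otimes\EE$ preserves filtered colimits. It is \emph{$\EE$-compact over $\BB$} if $f_V$ is $\EE$-finitary over $\BB_{/A}$ for every $A\in\BB$ and every map $V\to q^*A$ in $\YY$.
\end{definition}

By Theorem~\ref{thm:exact}, Lemma~\ref{lem:functorTopoi}(3) and~\eqref{eq:product}, we have:

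\begin{corollary}\label{cor:finitary}
The following are equivalent:
\begin{enumerate}
\item $f$ is $\EE$-finitary over $\BB$;
\item $\YY\times_\BB g$ is $f$-exact for every morphism $g$ over $\BB$;
\item $\YY\times_\BB c_{\I I}$ is $f$-exact for every $A\in\BB$ and every filtered $\BB_{/A}$-category $\I I$.\qed
\end{enumerate}
\end{corollary}

\begin{lemma}\label{lem:automatic}
If $\YY=\BB$ or $\EE=\SS$, then $f$ is $\EE$-compact over $\BB$ as soon as it is $\EE$-finitary over $\BB$.
\end{lemma}
\begin{proof}
Given $V\to q^*A$ and $g\colon\ZZ'\to\ZZ$ over $\BB_{/A}$, we must show that $\YY_{/V}\times_{\BB_{/A}}g$ is $f$-exact. If $\YY=\BB$, every morphism over $\BB$ is $f$-exact by Corollary~\ref{cor:finitary}. In general, the morphism in question is obtained from $\YY\times_\BB g$ by slicing over the inverse image of $V$ along $\YY\times_\BB\ZZ\to\YY_{/q^*A}$. So for $\EE=\SS$ the claim follows from Lemma~\ref{lem:slicing}.
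\end{proof}

\begin{remark}\label{rem:overS}
For a space $A$, colimits in $\SS_{/A}$-categories are compatible with restriction to the points of $A$, and these restrictions are jointly conservative. Thus $f$ is $\EE$-finitary over $\SS$ if and only if $f_*$ preserves ordinary filtered colimits of $\EE$-valued sheaves. It is $\EE$-compact over $\SS$ if and only if $(f_V)_*$ does so for every $V\in\YY$.
\end{remark}

\subsection{Oriented fibre products}\label{sec:oriented}
The following is the relative form of the notion used in~\cite{Exodromy}.

\begin{definition}
Let $g\colon\ZZ\to\YY$ be a morphism over $\BB$. An \emph{oriented fibre product} $\XX\ort_\YY\ZZ$ is an $\infty$-topos $\WW$ over $\BB$ with morphisms $\pr_1\colon\WW\to\XX$ and $\pr_2\colon\WW\to\ZZ$ over $\BB$ and a map $\tau\colon g\pr_2\to f\pr_1$ in $\Pt_\BB(\YY;\WW)$ that have the following property. For every $\AA$ over $\BB$, they identify $\Pt_\BB(\WW;\AA)$ with the comma $\infty$-category of triples
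\[
\bigl(x\in\Pt_\BB(\XX;\AA),\ z\in\Pt_\BB(\ZZ;\AA),\ gz\to fx\bigr).
\]
The \emph{exchange map} $g^*f_*\to(\pr_2)_*\pr_1^*$ is the transpose of $\pr_2^*g^*f_*\xrightarrow{\tau}\pr_1^*f^*f_*\to\pr_1^*$.
\end{definition}

Replacing $\AA$ by $\AA^{\Delta^n}$, we see that it suffices to check the universal property on cores. It follows that
\[
\XX\ort_\YY\ZZ\simeq\XX\times_\YY(\YY\ort_\YY\YY)\times_\YY\ZZ,
\]
where the fibre products are formed along $\pr_1$ and $\pr_2$, respectively. We write $\vec\XX=\XX\ort_\YY\YY$ and $\vec f=\pr_2\colon\vec\XX\to\YY$. If $\YY=\BB$, then $\Pt_\BB(\YY;\AA)$ is contractible and $\vec f=f$.

Existence follows from an explicit presentation. By Proposition~\ref{prop:intersection} we may choose an embedding $i\colon\YY\to\HH=\PSh_\BB(\I D)$ over $\BB$ with $\I D$ left exact. By Lemma~\ref{lem:points} it corresponds to a left fibration $\pi\colon\I K\to q^*\I D$ of left exact $\YY$-categories. Put $\TT=\PSh_\YY(\I K)$, with structure map $t\colon\TT\to\YY$, and let $\rho\colon\TT\to\PSh_\YY(q^*\I D)\to\HH$ be induced by $\pi$.

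\begin{proposition}\label{prop:presentation}
The morphisms $t$ and $\rho$ exhibit $\TT$ as $\YY\ort_\HH\HH$. Consequently $\XX\ort_\YY\ZZ$ exists, and it is naturally equivalent to $\XX\times_\YY\TT\times_\HH\ZZ$.
\end{proposition}
\begin{proof}
Let $\omega\colon\YY\to\TT$ be the section of $t$ given by the final functor $\I K\to\Univ_\YY$, that is, by the left fibration $\id_{\I K}$. Then $\rho\omega\simeq i$ by Lemma~\ref{lem:points}(2). For every $y\colon\AA\to\YY$, the point $\omega y$ is again given by the final functor, so it is a final object of $\Pt_\YY(\TT;\AA)$. In particular there is a unique map $\id_\TT\to\omega t$ over $\YY$. Let $\tau\colon\rho\to it$ be its image under $\rho$.

We check the universal property on cores, fibrewise over $y\in\map_{/\BB}(\AA,\YY)$. There the comparison map is the core of the functor
\[
\Pt_\YY(\TT;\AA)\simeq\Pt_\YY(\TT;\AA)_{/\omega y}\xrightarrow{\ \rho\ }\Pt_\BB(\HH;\AA)_{/iy}.
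\]
By Lemma~\ref{lem:points}, this functor regards a left fibration $\I U\to y^*\I K$ with $\I U$ left exact as a map of left fibrations over $y^*q^*\I D$. It is an equivalence because every map between left fibrations is itself a left fibration.

Finally, $i$ is fully faithful on points, so $\XX\ort_\YY\ZZ$ and $\XX\ort_\HH\ZZ\simeq\XX\times_\YY\TT\times_\HH\ZZ$ have the same universal property.
\end{proof}

We need two formal properties of oriented fibre products, which are standard for $\BB=\SS$; see~\cite{Exodromy}. Let $\Psi\colon\XX\to\vec\XX$ be the section of $\pr_1$ given on points by $x\mapsto(x,fx,\id)$, so that $\vec f\Psi\simeq f$. For $g\colon\ZZ\to\YY$, let $\delta\colon\ZZ\to\YY\ort_\YY\ZZ$ be the section of $\pr_2$ given by $z\mapsto(gz,z,\id)$.

\begin{lemma}\label{lem:sections}\leavevmode
\begin{enumerate}
\item For every $\ZZ$ over $\YY$, the inverse image of $\pr_2\colon\YY\ort_\YY\ZZ\to\ZZ$ is fully faithful, with right adjoint $\delta^*$.
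\item For every $\ZZ$ over $\BB$, the morphism $\Psi\times_\BB\ZZ$ is an embedding, with direct image $(\pr_1\times_\BB\ZZ)^*$.
\end{enumerate}
Both statements also hold on $\EE$-valued sheaves.
\end{lemma}
\begin{proof}
A point $(x,y,\tau\colon y\to fx)$ of $\vec\XX$ has the canonical map $(\id,\tau)$ to $(x,fx,\id)$. For the universal point this gives a transformation $\eta\colon\id\to\pr_1^*\Psi^*$. The map $(\id,\tau)$ is invertible at points in the image of $\Psi$, and its image under $\pr_1$ is always invertible. So $\Psi^*\eta$ and $\eta\pr_1^*$ are invertible. Together with $\Psi^*\pr_1^*\simeq\id$, this shows that $\eta$ exhibits $\pr_1^*$ as a fully faithful right adjoint of $\Psi^*$, cf.~\cite[Proposition~5.2.7.4]{htt}. The same argument applies to $\vec\XX\times_\BB\ZZ$, using the identity on the points of $\ZZ$. This proves~(2).

Statement~(1) is dual, using the canonical map $(\tau,\id)\colon(gz,z,\id)\to(y,z,\tau)$. In both cases the two adjoints preserve colimits, so $-\otimes\EE$ preserves the adjunction and the invertibility of its unit or counit.
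\end{proof}

\subsection{Compatibility with functor topoi}\label{sec:spreading}
To apply Theorem~\ref{thm:exact} over $\HH$, we have to know that $\XX\times_\YY\TT\to\TT$ is $\EE$-finitary over $\HH$. The idea of checking such a property on cores is taken from~\cite[Corollary~3.4.4]{MW}.

\begin{proposition}\label{prop:spreading}
Suppose that $f$ is $\EE$-compact over $\BB$. Let $\I J$ be a small $\BB$-category and let $\I L\to q^*\I J$ be a functor of small $\YY$-categories. Then $\XX^{\I L}\to\YY^{\I L}$ is $\EE$-finitary over $\BB^{\I J}$.
\end{proposition}
\begin{proof}
Consider the commutative square
\[\begin{tikzcd}
\TT_0=\YY_{/\I L^\simeq}\ar[r,"e"]\ar[d] & \TT=\YY^{\I L}\ar[d]\\
\HH_0=\BB_{/\I J^\simeq}\ar[r] & \HH=\BB^{\I J}.
\end{tikzcd}\]
Every morphism $g\colon\ZZ'\to\ZZ$ over $\HH$ gives a commutative square over $\YY$
\begin{equation}\label{eq:spreading}
\begin{tikzcd}[column sep=large]
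\TT_0\times_\HH\ZZ'\ar[r,"\TT_0\times_\HH g"]\ar[d,"e_{\ZZ'}"'] & \TT_0\times_\HH\ZZ\ar[d,"e_\ZZ"]\\
\TT\times_\HH\ZZ'\ar[r,"\TT\times_\HH g"'] & \TT\times_\HH\ZZ.
\end{tikzcd}
\end{equation}
Its top map is $f$-exact. Indeed, it equals $\TT_0\times_{\HH_0}(\HH_0\times_\HH g)$, and our hypothesis for the map $\I L^\simeq\to q^*\I J^\simeq$ says that $f_{\I L^\simeq}$ is $\EE$-finitary over $\HH_0$. We proceed in three steps.

First, let $\ZZ=\HH_{/G}$ for some $G\in\HH$. The inverse image of $G$ in $\TT$ classifies a left fibration $\I L'\to\I L$. Since left fibrations are conservative, $\I L'\times_{\I L}\I L^\simeq\simeq(\I L')^\simeq$. Straightening therefore identifies $e_\ZZ$ with $\YY_{/(\I L')^\simeq}\to\YY^{\I L'}$. By Lemma~\ref{lem:functorTopoi}, $e_\ZZ$ is $f$-exact and $e_\ZZ^*$ is conservative on $\EE$-valued sheaves.

Second, let $\ZZ=\HH^{\I I}$ for a small $\HH$-category $\I I$, and take $g$ to be $\HH_{/\I I^\simeq}\to\HH^{\I I}$. The horizontal maps in~\eqref{eq:spreading} are then induced by core inclusions over $\TT_0$ and $\TT$. By Lemma~\ref{lem:functorTopoi} they are $f$-exact, with conservative inverse images on $\EE$-valued sheaves. The left map is $f$-exact by the first step. Hence $e_\ZZ$ is $f$-exact by Lemma~\ref{lem:mates}(1).

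Third, let $g=c_{\I I}\colon\HH_{/G}\to(\HH_{/G})^{\I I}=\HH^{\I I}$ for a filtered $\HH_{/G}$-category $\I I$. The top map in~\eqref{eq:spreading} is $f$-exact, and so is the right map by the second step. By the first step, the left map is $f$-exact with conservative inverse image. Lemma~\ref{lem:mates}(1) shows that $\TT\times_\HH c_{\I I}$ is $f$-exact, and Corollary~\ref{cor:finitary} completes the proof.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}\label{sec:proofMain}
We can now assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $f$ is $\EE$-compact over $\BB$. Given $\ZZ'\to\ZZ\to\YY$, we must show that the outer rectangle in
\[\begin{tikzcd}
\XX\ort_\YY\ZZ'\ar[r]\ar[d] & \XX\ort_\YY\ZZ\ar[d]\\
\YY\ort_\YY\ZZ'\ar[r]\ar[d,"\pr_2"'] & \YY\ort_\YY\ZZ\ar[d,"\pr_2"]\\
\ZZ'\ar[r] & \ZZ
\end{tikzcd}\]
is $\EE$-adjointable. By Proposition~\ref{prop:presentation}, the middle row is $\TT\times_\HH\ZZ'\to\TT\times_\HH\ZZ$, and the top row is its base change along $f$. By Proposition~\ref{prop:spreading}, applied to $\I K^\op\to q^*\I D^\op$, the morphism $\XX\times_\YY\TT\to\TT$ is $\EE$-finitary over $\HH$. So the upper square is $\EE$-adjointable by Corollary~\ref{cor:finitary}. In the lower square, the vertical inverse images are fully faithful and the vertical direct images are the functors $\delta^*$, by Lemma~\ref{lem:sections}(1). As $\delta$ is natural in $\ZZ$, these commute with the horizontal inverse images. Hence the lower square is $\EE$-adjointable by Lemma~\ref{lem:mates}(4), and $\vec f$ is $\EE$-proper.

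Conversely, suppose that $\vec f$ is $\EE$-proper. Fix $V\to q^*A$ and a morphism $\ZZ'\to\ZZ$ over $\BB_{/A}$, and put $\YY_\ZZ=\YY_{/V}\times_{\BB_{/A}}\ZZ$. By Corollary~\ref{cor:finitary} we must show that $\YY_{\ZZ'}\to\YY_\ZZ$ is $f$-exact. The factorisation $f\simeq\vec f\Psi$ divides the relevant square as on the left:
\[\begin{tikzcd}
\XX\times_\YY\YY_{\ZZ'}\ar[r]\ar[d] & \XX\times_\YY\YY_\ZZ\ar[d]\\
\vec\XX\times_\YY\YY_{\ZZ'}\ar[r]\ar[d] & \vec\XX\times_\YY\YY_\ZZ\ar[d]\\
\YY_{\ZZ'}\ar[r] & \YY_\ZZ
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
\XX\times_\BB\ZZ'\ar[r]\ar[d,"\Psi\times_\BB\ZZ'"'] & \XX\times_\BB\ZZ\ar[d,"\Psi\times_\BB\ZZ"]\\
\vec\XX\times_\BB\ZZ'\ar[r] & \vec\XX\times_\BB\ZZ.
\end{tikzcd}\]
The lower left square is $\EE$-adjointable by assumption. The upper left square is obtained from the square on the right by slicing over the inverse image of $V$. By Lemmas~\ref{lem:sections}(2) and~\ref{lem:mates}(4), the square on the right is adjointable and its vertical direct images preserve colimits. So the upper left square is $\EE$-adjointable by Lemma~\ref{lem:slicing}. Hence $f$ is $\EE$-compact over $\BB$.

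It remains to treat the exchange map on $\EE$-valued sheaves. For $g=\id_\YY$, the transformation $\tau$ becomes the identity after precomposition with $\Psi$. Therefore the composite
\[
f_*\to\vec f_*\pr_1^*\to\vec f_*\Psi_*\Psi^*\pr_1^*\simeq f_*
\]
of the exchange map with the unit is an equivalence. The unit is invertible here by Lemma~\ref{lem:sections}(2), so the exchange map is invertible too. For general $g$, let $h\colon\XX\ort_\YY\ZZ\to\vec\XX$ be the base change of $g$ along $\vec f$. By pasting of mates, the exchange map factors as
\[
g^*f_*\to g^*\vec f_*\pr_1^*\to(\pr_2)_*h^*\pr_1^*.
\]
We have just seen that the first map is invertible, and the second is invertible when $\vec f$ is $\EE$-proper.
\end{proof}

Theorem~\ref{thm:perfect} is the case $\BB=\EE=\SS$, by Lemma~\ref{lem:automatic} and Remark~\ref{rem:overS}.

\subsection{Application: base change for oriented fibre products}\label{sec:examples}
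We now take $\BB=\SS$. Combining Theorems~\ref{thm:perfect}, \ref{thm:coefficients} and~\ref{thm:main} gives:

\begin{corollary}\label{cor:perfectCoefficients}
Suppose that $f_*\colon\XX\to\YY$ preserves filtered colimits and that filtered colimits in $\EE$ are left exact. Then for every $g\colon\ZZ\to\YY$ the projection $\XX\ort_\YY\ZZ\to\ZZ$ is $\EE$-proper, and the exchange map is invertible on all $\EE$-valued sheaves.\qed
\end{corollary}

\begin{example}
The hypothesis on $f$ holds if $\YY$ is compactly generated and $f^*$ preserves compact objects. This applies to the morphism of sheaf $\infty$-topoi induced by any quasi-compact map of spectral spaces, cf.~\cite[Proposition~6.5.4.4]{htt}.
\end{example}

A coherent morphism need not preserve all filtered colimits~\cite[Remark~3.1.4]{MW}, but truncated coefficients cover this case.

\begin{corollary}\label{cor:coherent}
Suppose that $\YY$ is generated under colimits by objects $U$ for which $\YY_{/U}$ and $\XX_{/f^*U}$ are coherent. Then for every $g\colon\ZZ\to\YY$ the exchange map is invertible on truncated objects.
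\end{corollary}
\begin{proof}
Tensoring with $\SS_{\le n}$ amounts to passing to $n$-truncated objects. By Theorem~\ref{thm:main} and Remark~\ref{rem:overS}, it suffices to show that each $(f_V)_*$ preserves filtered colimits of $n$-truncated objects. This can be tested on sections over maps $U\to V$ with $U$ as in the statement. There it follows from the fact that the global sections functors of the coherent $\infty$-topoi $\YY_{/U}$ and $\XX_{/f^*U}$ preserve such colimits~\cite[Proposition~A.2.3.1]{sag}.
\end{proof}

The hypothesis holds for every coherent morphism between bounded coherent $\infty$-topoi, so Corollary~\ref{cor:coherent} contains the base change theorem of~\cite{Exodromy}.

Finally, one might hope to replace the properness of $\vec f$ in Theorem~\ref{thm:main} by the invertibility of all exchange maps. This fails already for $\YY=\BB=\EE=\SS$.

\begin{example}
Bestvina and Brady~\cite{BB} construct a group $G$ that is not finitely presented and acts freely and cocompactly on an acyclic cell complex. The quotient is a finite complex $K$ with an acyclic map $e\colon K\to BG$. Put $\XX=\Fun(BG,\SS)$. Compact spaces have finitely presented fundamental groups, so $\map(BG,-)$ does not preserve filtered colimits, and $\XX\to\SS$ is not compact. We claim that nevertheless the exchange map
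\[
g^*\lim_{BG}F\to\lim_{BG}g^*F
\]
is invertible for every $g\colon\ZZ\to\SS$ and every $F\in\XX$.

Acyclic spaces have contractible suspension, so $e$ is an epimorphism of spaces. Both sides are therefore subobjects of $\lim_Kg^*F\simeq g^*\lim_KF$. It suffices to show that for each point $s$ of $\lim_KF$ outside $\lim_{BG}F$, the preimage $U\subset 1_\ZZ$ of $\lim_{BG}g^*F$ under $g^*s$ is empty.

Regard $s$ as a lift of $e$ to the total space $E\to BG$ of $F$. Some $\gamma\in\ker(\pi_1K\to G)$ has $s_*\gamma\neq1$. Otherwise $s$ would factor through $e$, by the universal property of acyclic maps~\cite[\S~3]{HH}, and the factorisation would be a section extending $s$ because $e$ is an epimorphism. Over $U$, however, $g^*s$ factors through $g^*BG$. So the distinct elements $s_*\gamma$ and $1$ agree as sections of the constant sheaf $g^*\pi_1E$ over $U$, which forces $U$ to be empty.
\end{example}

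\end{document}
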